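\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\kp}{k_\perp}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{center}{\Large\textbf{Saturation corrections of all orders to single inclusive gluon production in high energy proton-nucleus collisions}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
Gluon production in high energy proton-nucleus (pA) collisions is known analytically through the first saturation correction, which involves the amplitude up to third order in the color charge density of the proton. We derive the classical amplitude at every order with all proper time integrals carried out, and thereby the second and all higher saturation corrections. The merging of $n$ gluons is described by a finite sum of $(n-2)$-fold angular integrals of algebraic functions. We also resum infinite families of these terms. By Wiener-Hopf factorization on lines in the transverse plane, both helicity amplitudes are obtained to all orders in the initial transverse gauge field and through first order in either chiral combination $E\pm iB$ of the initial longitudinal fields. Two of the three resummed functionals have kernels that are simply products of step functions. The resummed formulas determine the complete first saturation correction, and the terms they leave undetermined start at order $g^7$.
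}

\section{Introduction}

In the Color Glass Condensate (CGC) framework, particle yields and azimuthal correlations in pA collisions are computed from the classical gluon spectrum. The leading order result \cite{LO} is exact in the field of the nucleus and linear, at the amplitude level, in the field of the proton. It has no odd azimuthal harmonics, and it fails when the gluon momentum approaches the saturation scale of the proton. Both limitations call for higher powers of the proton color charge density $\rho_P$,
\begin{equation}
\cM=\cM_{(1)}+\cM_{(3)}+\cM_{(5)}+\ldots,\qquad \cM_{(2N-1)}\sim g^{2N-1}\rho_P^N .
\end{equation}
The term $\cM_{(3)}$ was studied in \cite{Balitsky,CKW,MS}. Li and Skokov obtained $\cM_{(5)}$, which completed the first saturation correction \cite{LS1,LS2,Li}, and then performed the ensemble average \cite{LS3}. We know of no complete result beyond this order. The all-order formulas of \cite{BMT} linearize the evolution after the collision, the expansion of \cite{Fries} is restricted to early times, and the recent on-shell calculation \cite{Gelis} is linear in $\rho_P$. For a Gaussian proton the next term of the spectrum is the second saturation correction,
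\begin{equation}\label{SSC}
\frac{dN}{d^2\bk\,dy}\Big|_{SSC}=|\cM_{(5)}|^2+2\,\mathrm{Re}\big(\cM_{(3)}^*\cM_{(7)}+\cM_{(1)}^*\cM_{(9)}\big),
\end{equation}
which requires two new amplitudes. How to compute and resum such terms was left open in \cite{Li}.

We obtain two results. Eq.~\eqref{main} gives the complete amplitude at every order. It extends the use of Graf's formula in \cite{LS1} to arbitrary trees. Eqs.~\eqref{resA} and \eqref{resB} resum the amplitude around self-dual fields. There we use the solution of the self-duality equations by matrix factorization \cite{Ward}, in a form close to that of Mason \cite{Mason}; a related three-dimensional reduction was studied in \cite{KW}. Expanding around the self-dual sector is also an established idea for scattering amplitudes \cite{CS}. The new steps are to identify the factorization data with the initial conditions of the collision and to extract the produced gluons from them.

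The amplitude is defined by the Lehmann-Symanzik-Zimmermann (LSZ) formula used in \cite{LS2,Li}. Let $A_i(\tau,\bx)$ and $A_\eta=\tau^2\phi(\tau,\bx)$ be the boost invariant fields in the Fock-Schwinger gauge. We absorb a factor $-ig$ into them, so that $D_i=\partial_i+A_i$, and take color components in the basis $T^a=-it^a$. For $\nu=0,1$ set
\begin{equation}\label{LSZ}
\mathcal A_\nu[f]=\lim_{\tau\to\infty}\frac{i\pi}{2}\Big(\frac{\kp}{2}\Big)^{\nu}\tau^{2\nu+1}\Big(\tau^{-\nu}H^{(1)}_\nu(\kp\tau)\Big)\overleftrightarrow{\partial_\tau}f(\tau,\bk),
\end{equation}
where $f(\bk)=\int d^2\bx\,e^{-i\bk\cdot\bx}f(\bx)$, and the limit is taken after smearing over $\bk\ne0$. Then
\begin{equation}
M_\perp=\mathcal A_0[i\epsilon_{ij}k_iA_j],\qquad M_\eta=\mathcal A_1[2\phi],\qquad
\frac{dN}{d^2\bk\,dy}=\frac{|M_\eta|^2+|M_\perp|^2}{4\pi^3g^2\kp^2}.
\end{equation}
Thus $\cM=M/(2\pi^{3/2}g\kp)$. The helicity amplitudes are proportional to $M_\pm=M_\eta\pm iM_\perp$. Below, $\int_\bp=\int d^2\bp/(2\pi)^2$, and $\langle\cdots\rangle$ is the average over an angle $\theta$.

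\section{Classical Gluon Fields at All Orders}

Define $L_\nu=\partial_\tau^2+(2\nu+1)\tau^{-1}\partial_\tau$, and let $E=\tau^{-1}\partial_\tau(\tau^2\phi)$ and $B=F_{12}$ be the longitudinal fields. In the forward light cone the Yang-Mills equations are
\begin{equation}\label{YM}
L_0A_i=-\epsilon_{ij}D_jB-\tau^2[\phi,D_i\phi],\qquad L_1\phi=D_iD_i\phi .
\end{equation}
Gauss's law holds automatically for solutions that are smooth and even in $\tau$. The initial conditions are $A_i=\alpha_i^P+\alpha_i^T$ and $E=[\alpha_i^T,\alpha_i^P]$ \cite{KMW}, where $\alpha^P_i$ and $\alpha^T_i=U\partial_iU^\dagger$ are the pure gauge Weizs\"acker-Williams fields. We gauge away $\alpha^T_i$. With $U^\dagger T^aU=U^{ab}T^b$,
\begin{equation}\label{data}
A_i(0,\bx)=\zeta_i\equiv\alpha^{P,a}_iU^{ab}T^b,\qquad E(0,\bx)=b_\eta\equiv\alpha^{P,a}_i(\partial_iU^{ab})T^b .
\end{equation}
Both are linear in $\alpha^P$, which contains all initial state interactions in the proton. They are exact in $U$.

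We assume that the Wilson lines are smooth, and that $\alpha^P$ vanishes for $|\bx|>R$ at each order in $\rho_P$. This is an infrared regulator, and the kernels below do not depend on it. All statements are identities order by order in $\alpha^P$. No further gauge fixing is needed: Appendix~\ref{app} shows that the subgauge transformation of \cite{LS1} does not change the amplitude.

\subsection{Sum over trees}

With $Q=[A_1,A_2]$ and $Q_i=[A_i,\phi]$, eq.~\eqref{YM} becomes
\begin{equation}\label{sources}
\begin{split}
L_0A_i-\nabla^2A_i+\partial_i\partial_jA_j&=S_i\equiv-\epsilon_{ij}\big(\partial_jQ+[A_j,\epsilon_{kl}\partial_kA_l+Q]\big)-\tau^2[\phi,\partial_i\phi+Q_i],\\
L_1\phi-\nabla^2\phi&=S\equiv\partial_iQ_i+[A_i,\partial_i\phi+Q_i].
\end{split}
\end{equation}
Iterating these equations generates binary trees with one commutator at each vertex. A line of momentum $\bp$ is of one of five types:
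\begin{center}
\begin{tabular}{l|ccccc}
line & transverse $A_i$ & longitudinal $A_i$ & $\phi$ & $Q$ & $Q_i$\\ \hline
projector & $\delta_{ij}-p_ip_j/\bp^2$ & $p_ip_j/\bp^2$ & -- & -- & --\\
index $\nu$ & 0 & 0 & 1 & 0 & 1\\
squared frequency $m$ & $\bp^2$ & 0 & $\bp^2$ & -- & --
\end{tabular}
\end{center}
The first three types propagate with $L_\nu+m$. The last two are contact lines. Each tree $\cT$ is a product of a color factor and a function of time. The color factor $C_\cT(\bp_1,\ldots,\bp_n)$ is the nested commutator read off from eq.~\eqref{sources} with $\partial_i\to ip_i$, with the projectors inserted and the factors $\tau^2$ omitted. Its leaves are $\zeta_i(\bp_j)$ and $b_\eta(\bp_j)/2$.

To find the time dependence, define
\begin{equation}
j_0(\mu)=J_0(\sqrt\mu\,\tau),\qquad j_1(\mu)=\frac{2J_1(\sqrt\mu\,\tau)}{\sqrt\mu\,\tau}.
\end{equation}
These equal $1$ at $\tau=0$ and obey $L_\nu j_\nu=-\mu j_\nu$. The regular solution of $(L_\nu+m)f=j_\nu(\mu)$ with $f(0)=0$ is therefore
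\begin{equation}\label{prop}
f=\frac{j_\nu(\mu)-j_\nu(m)}{m-\mu}.
\end{equation}
Graf's formula gives, with $\mu_\theta=\mu_1+\mu_2+2\sqrt{\mu_1\mu_2}\cos\theta$ and $\nu=\nu_1+\nu_2$ mod 2,
\begin{equation}\label{Graf}
\begin{gathered}
\tau^{2\nu_1\nu_2}j_{\nu_1}(\mu_1)\,j_{\nu_2}(\mu_2)=\big\langle w_{\nu_1\nu_2}\,j_\nu(\mu_\theta)\big\rangle,\\
w_{00}=1,\qquad w_{10}=1+\sqrt{\frac{\mu_2}{\mu_1}}\cos\theta,\qquad w_{01}=1+\sqrt{\frac{\mu_1}{\mu_2}}\cos\theta,\qquad w_{11}=-\frac{4\cos\theta}{\sqrt{\mu_1\mu_2}}.
\end{gathered}
\end{equation}
The factor $\tau^2$ in eq.~\eqref{sources} accompanies exactly those commutators that join two lines with $\nu=1$. Hence eqs.~\eqref{prop} and \eqref{Graf} cover every operation that occurs. By induction on the number of leaves, the time dependence of any line is $\cK[j_\nu]$, where the linear functional $\cK$ acts on functions $F(\mu)$ and is built by three rules:
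\begin{equation}\label{rules}
\begin{aligned}
&\text{leaf:} && \cK[F]=F(m),\\
&\text{vertex:} && \cK[F]=\cK_1^{(\mu_1)}\cK_2^{(\mu_2)}\big[\langle w_{\nu_1\nu_2}F(\mu_\theta)\rangle\big],\\
&\text{propagating internal line:} && \cK[F]\ \to\ \cK\Big[\frac{F(\mu)-F(m)}{m-\mu}\Big].
\end{aligned}
\end{equation}
These rules introduce no singularities. A divided difference is an average of $-F'$. The inverse square roots in $w$, and those produced by derivatives with respect to $\mu_{1,2}$, are removed by the identity $\langle\cos\theta\,F\rangle=2\sqrt{\mu_1\mu_2}\,\langle\sin^2\theta\,F'\rangle$. So $\cK[F]$ is bounded by a polynomial in the momenta times finitely many derivatives of $F$ on the interval $0\le\mu\le(\sum_j|\bp_j|)^2$.

\subsection{Resummed fields}\label{sec:sd}

Introduce the chiral combinations
\begin{equation}
X_\pm=E\pm iB,\qquad X_\pm(0,\bx)=(\alpha_1^P\pm i\alpha_2^P)^a\,(\partial_1\mp i\partial_2)U^{ab}\,T^b ,
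\end{equation}
and write $X=X_+$ and $Y_i=\tau D_i\phi+i\epsilon_{ij}\partial_\tau A_j$. Using $\partial_\tau B=\epsilon_{ij}D_i\partial_\tau A_j$, eq.~\eqref{YM} is equivalent to
\begin{equation}\label{chiral}
\partial_\tau X=D_iY_i,\qquad \tau^{-1}\partial_\tau(\tau Y_i)=D_iX-i\tau\epsilon_{ij}[\phi,Y_j].
\end{equation}
We solve these equations to all orders in $\zeta_i$, treating $X(0,\bx)$ as an independent expansion parameter.

Let $\bn=(\cos\theta,\sin\theta)$, $\bn^\perp=\partial_\theta\bn$, $\lambda=e^{i\theta}$ and $z=x_1+ix_2$. The operators
\begin{equation}
\cD_1=\partial_\tau-\bn\cdot\mathbf D,\qquad \cD_2=\partial_\theta-\tau\,\bn^\perp\cdot\mathbf D-i\tau^2\phi
\end{equation}
satisfy
\begin{equation}\label{Lax}
[\cD_1,\cD_2]=-i\tau\,(X-\bn\cdot\mathbf Y).
\end{equation}
Their derivative parts annihilate every function of $\by=\bx+\tau\bn$. We also need the combinations
\begin{equation}\label{PQ}
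\cD_1-\frac i\tau\cD_2=\partial_\tau+\frac\lambda\tau\partial_\lambda-\tau\phi-2\lambda D_z,\qquad
\cD_1+\frac i\tau\cD_2=\partial_\tau-\frac\lambda\tau\partial_\lambda+\tau\phi-\frac2\lambda D_{\bar z}.
\end{equation}

From the initial field construct matrices $h_\pm(\bx)$ by iterating
\begin{equation}
h_+=1-\partial_{\bar z}^{-1}(\zeta_{\bar z}h_+),\qquad h_-^{-1}=1+\partial_z^{-1}(h_-^{-1}\zeta_z).
\end{equation}
They obey $D_{\bar z}h_+=D_zh_-=0$ at $\tau=0$, and $h_\pm=1+O(1/|\bx|)$. Define
\begin{equation}\label{Hchi}
\sH=1+Z=h_-^{-1}h_+,\qquad \chi_\pm=h_-^{-1}X_\pm(0,\bx)\,h_+ .
\end{equation}
The matrix $\sH$ is the gauge invariant variable of Karabali and Nair \cite{KN}.

Now factorize $\sH$ on the circle of radius $\tau$ around $\bx$,
\begin{equation}\label{fact}
\psi_+=\psi_-\,\sH(\bx+\tau\bn),\qquad \psi_-(\lambda=\infty)=1,\qquad \sJ\equiv\psi_+(\lambda=0),
\end{equation}
with $\psi_+$ holomorphic for $|\lambda|<1$ and $\psi_-$ for $|\lambda|>1$. If $\Pi_-$ projects on negative powers of $\lambda$, then
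\begin{equation}\label{iter}
\psi_-=1-\Pi_-(\psi_-Z),\qquad \sJ=1+\langle\psi_-Z\rangle .
\end{equation}
Let $\Omega(\tau,\bx)$ solve $\Omega^{-1}\partial_\tau\Omega=-\frac12\partial_\tau\sJ\,\sJ^{-1}$ with $\Omega(0,\bx)=h_-$. The solution with $X(0,\bx)=0$ is
\begin{equation}\label{SD}
A_z=-\partial_z\Omega\,\Omega^{-1},\qquad A_{\bar z}=-\partial_{\bar z}(\Omega\sJ)(\Omega\sJ)^{-1},\qquad \tau\phi=\tfrac12\,\Omega\,\partial_\tau\sJ\,\sJ^{-1}\Omega^{-1}.
\end{equation}
To verify this, put $\Psi_\pm=\Omega\psi_\pm$, and let $v$ be the derivative part of either operator in eq.~\eqref{PQ}. Since $v\sH=0$, we have $(v\Psi_+)\Psi_+^{-1}=(v\Psi_-)\Psi_-^{-1}$ on the unit circle. This function extends to the $\lambda$ sphere with at most a simple pole, at $\infty$ for the first operator and at $0$ for the second. By Liouville's theorem it is fixed by its behavior at these two points. With the fields \eqref{SD} it equals $\tau\phi+2\lambda A_z$ and $-\tau\phi+2A_{\bar z}/\lambda$, respectively. Thus $\cD_{1,2}\Psi_\pm=0$, and eq.~\eqref{Lax} gives $X=Y_i=0$, which solves eq.~\eqref{chiral}. The fields are even in $\tau$, because $\tau\to-\tau$ amounts to $\lambda\to-\lambda$. At $\tau=0$ we have $\Omega=h_-$ and $\Omega\sJ=h_+$, so $A_i=\zeta_i$.

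At first order in $X(0,\bx)$, eq.~\eqref{chiral} is a linear system in the background \eqref{SD}. Its regular solution is
\begin{equation}\label{first}
X=\langle\Phi\rangle,\qquad Y_i=\langle n_i\Phi\rangle,\qquad \Phi=\Psi_-\,\chi_+(\bx+\tau\bn)\,\Psi_+^{-1}.
\end{equation}
Indeed, $\Phi$ commutes with $\cD_1$ and $\cD_2$. The first property gives $\partial_\tau X=D_iY_i$ and $\partial_\tau Y_i=\langle n_in_jD_j\Phi\rangle$. The second, after an integration by parts using $\bn=-\partial_\theta\bn^\perp$, gives
\[
Y_i/\tau=\langle n_i^\perp n_j^\perp D_j\Phi\rangle+i\tau[\phi,\langle n_i^\perp\Phi\rangle].
\]
Adding the last two relations, with $n^\perp_i=-\epsilon_{ij}n_j$, yields the second equation in \eqref{chiral}. The initial condition follows from eq.~\eqref{Hchi}.

\section{Results: Saturation Corrections to Single Gluon Production}

\subsection{The complete amplitude}

For $(L_\nu+\kp^2)f=S$, the expression under the limit in eq.~\eqref{LSZ} equals $f(0)$ at $\tau=0$. Integrating its time derivative gives
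\begin{equation}
\mathcal A_\nu[f]=f(0)+\lim_{\gamma\to0^+}\frac{i\pi}{2}\Big(\frac\kappa2\Big)^\nu\int_0^\infty d\tau\,\tau^{\nu+1}H_\nu^{(1)}(\kappa\tau)\,S(\tau),\qquad\kappa=\kp+i\gamma,
\end{equation}
with the usual adiabatic regulator $\gamma$. Apply the same Wronskian identity at frequency $\kappa$ to $f=j_\nu(\mu)$, for which the boundary term at infinity vanishes. It shows that a source $S=j_\nu(\mu)$ contributes $1/(\mu-\kappa^2)$.

For $\gamma>0$ the time integral commutes with $\cK$ and with the momentum integrals. This follows from the bound below eq.~\eqref{rules}, since the $\mu$ derivatives of $j_\nu$ grow only polynomially in $\tau$ and the data decrease rapidly in momentum space. Writing $b_\perp(\bp)=i\epsilon_{ij}p_i\zeta_j(\bp)$, we obtain for $r=\perp,\eta$
\begin{equation}\label{main}
\boxed{\;M_r(\bk)=b_r(\bk)+\sum_{n\ge2}\sum_{\cT}\,\lim_{\gamma\to0^+}\int_{\bp_1\ldots\bp_n}(2\pi)^2\delta^{(2)}\Big(\bk-\sum_j\bp_j\Big)\,C_\cT\;\cK_\cT\Big[\frac1{\mu-\kappa^2}\Big]\;}
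\end{equation}
The sum runs over trees with $n$ leaves, and the limit is taken after summing over them. The root is $i\epsilon_{ij}k_iS_j$ for $r=\perp$ and $2S$ for $r=\eta$, and it carries no propagator.

The angular integral at the root vertex is elementary. Let $\Lambda_{\nu_1\nu_2}=\langle w_{\nu_1\nu_2}/(\mu_\theta-\kappa^2)\rangle$. With principal square roots,
\begin{equation}\label{Lambda}
\begin{gathered}
\Lambda_{00}=-\big[\kappa^2-(\sqrt{\mu_1}+\sqrt{\mu_2})^2\big]^{-1/2}\big[\kappa^2-(\sqrt{\mu_1}-\sqrt{\mu_2})^2\big]^{-1/2},\\
\Lambda_{10}=\frac{1+(\kappa^2+\mu_1-\mu_2)\Lambda_{00}}{2\mu_1},\qquad
\Lambda_{11}=-2\,\frac{1+(\kappa^2-\mu_1-\mu_2)\Lambda_{00}}{\mu_1\mu_2},
\end{gathered}
\end{equation}
and $\Lambda_{01}$ follows from $\mu_1\leftrightarrow\mu_2$. Every kernel is therefore an $(n-2)$-fold angular integral of an algebraic function.

As an example, take the tree in which $n$ leaves with $\nu=0$ join one after another through propagating lines. Its kernel is
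\begin{equation}
\Big\langle\frac{1}{m_{12}-\mu_2}(1-\mathsf T_2)\cdots\frac{1}{m_{1\ldots n-1}-\mu_{n-1}}(1-\mathsf T_{n-1})\,\Lambda_{00}(\mu_{n-1},m_n)\Big\rangle_{\theta_2\ldots\theta_{n-1}} .
\end{equation}
Here $\mu_1=m_1$ and $\mu_j=\mu_{j-1}+m_j+2\sqrt{\mu_{j-1}m_j}\cos\theta_j$. The operator $\mathsf T_j$ sets $\mu_j=m_{1\ldots j}$ in everything to its right.

To obtain $\cM_{(2N-1)}$, expand the proton Wilson line in $\alpha^P$, and keep in eq.~\eqref{main} the terms whose leaves contain $N$ powers of $\rho_P$ in total. Only trees with $n\le N$ contribute. The amplitudes $\cM_{(7)}$ and $\cM_{(9)}$ in eq.~\eqref{SSC} thus involve at most two and three angular integrals.

The color factors are Fourier transforms of real expressions, and $\cK_\cT$ is real and even in the momenta. So $M_r(-\bk)^*$ is obtained by reversing the sign of $\gamma$. The difference $M_r(\bk)-M_r(-\bk)^*$, which generates all odd harmonics, is the tree sum in eq.~\eqref{main} with $1/(\mu-\kappa^2)$ replaced by $2\pi i\,\delta(\mu-\kp^2)$.

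\subsection{Resummed helicity amplitudes}

At fixed $\zeta_i$, the amplitudes can be expanded in either of the initial fields $X_\pm$. To all orders in $\zeta_i$,
\begin{align}
M_\pm(\bk)&=\cW'[\chi_\pm]+O(X_\pm^2),\label{resA}\\
M_\pm(\bk)&=\pm\kp^2\,\cW-\kp^2\,\cV[\chi_\mp]+O(X_\mp^2).\label{resB}
\end{align}
The first functional is
\begin{equation}\label{W}
\boxed{\;\cW=\sum_{n\ge1}(-1)^{n-1}\!\int_{\bp_1\ldots\bp_n}\!(2\pi)^2\delta^{(2)}\Big(\bk-\sum_j\bp_j\Big)\prod_{j=1}^{n-1}\Theta\big(\bk\times(\bp_1+\ldots+\bp_j)\big)\,Z(\bp_1)\cdots Z(\bp_n)\;}
\end{equation}
where $\Theta$ is the step function. The second, $\cW'[\chi]$, is its first variation under $Z\to Z+\chi$.

To write the third, choose axes with $\bk$ along $x_1$. Let $\psi^L_+=\psi^L_-\sH$ be the Wiener-Hopf factorization on the line $\by=(\sigma,\xi)$, $\xi\in\mathbb R$. The factors are holomorphic in $\omega=y_1+iy_2$ for $\pm(\mathrm{Re}\,\omega-\sigma)>0$ and tend to $1$ at infinity. Then $\cV[\chi]=\int d\sigma\,e^{-i\kp\sigma}V(\sigma)$, with
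\begin{equation}\label{V}
\begin{gathered}
V(\sigma)=\int_0^\infty\tau\,d\tau\int_{-\infty}^{\infty} dt\,d\xi\;\mathcal G\,\big\langle(1-\bn_t\cdot\bn)\,\psi_-\,\chi\,\psi_+^{-1}\big\rangle\,\mathcal G^{-1},\\
\mathcal G=\psi^L_\pm(\omega)\,\psi_\pm(\lambda=-e^{-t})^{-1}\quad\text{for }\pm t>0 .
\end{gathered}
\end{equation}
Here the circle of radius $\tau$ is centered at $\bx=(\sigma+\tau\cosh t,\xi)$, while $\omega=\sigma+\tau\sinh t+i\xi$ and $\bn_t=(-\cosh t,-i\sinh t)$. The number of integrations in eq.~\eqref{V} does not grow with the order in $Z$.

We now derive these formulas. Reversing the sign of $\phi$ is a symmetry of eq.~\eqref{YM} that maps $X_\pm\to-X_\mp$ and $M_\pm\to-M_\mp$. It is therefore enough to treat the expansion in $X_+$. By Appendix~\ref{app}, the amplitudes are Fourier transforms of the radiation fields,
\begin{equation}\label{rad}
M_\pm=\int d\sigma\,e^{-i\kp\sigma}\,\cR_\pm(\sigma),\qquad \cR_\pm(\sigma)=\lim_{\tau\to\infty}2\pi\tau\,X_\pm\big(\tau,(\tau+\sigma)\hat\bk\big).
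\end{equation}

\paragraph{Zeroth order in $X_+$.}
In the limit \eqref{rad}, the circle becomes the line $\by=(\sigma,\xi)$, traversed toward decreasing $\xi$. The projector $\Pi_-$ becomes multiplication by $\Theta(\bk\times\bp)$, and $\partial_\tau\to-\partial_\sigma$. Since $Z=O(1/|\by|)$, the functions $Z$ and $\psi_\pm-1$ and their derivatives converge in $L^2(d\xi)$ at each order. All terms of $\sJ-1$ other than $\langle Z\rangle$ are $L^2$ inner products divided by $2\pi\tau$, and the derivatives of $Z$ are integrable on the line. Hence
\begin{equation}
\sJ\to1,\qquad \partial_\tau\sJ=O(1/\tau),\qquad 2\pi\tau\,\partial_\tau^2\sJ\to\partial_\sigma^2W,\qquad W(\sigma)=\int d\xi\,\psi_-^LZ .
\end{equation}
Only derivatives of $W$ enter, and these converge absolutely.

We also have $\Omega\to1$. The reason is that $\partial_\tau\Omega=-\tau\phi\,\Omega$, where $\tau\phi=O(1/\tau)$ and vanishes for $\sigma>R$, and that the initial value $h_-$ tends to $1$. Eq.~\eqref{SD} then gives $X_-=2E=\partial_\tau^2\sJ+o(1/\tau)$, so $\cR_-=\partial_\sigma^2W$, while $\cR_+=0$. Iterating eq.~\eqref{iter} on the line shows that the Fourier transform of $W$ is eq.~\eqref{W}. This gives the first term of eq.~\eqref{resB}.

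\paragraph{First order, same helicity.}
Vary eq.~\eqref{fact} with $\delta\sH=\chi_+$:
\[
\delta\psi_+\psi_+^{-1}=\delta\psi_-\psi_-^{-1}+\psi_-\chi_+\psi_+^{-1}.
\]
The angular average of the left side is $\delta\sJ\,\sJ^{-1}$, and that of the first term on the right is zero. By eq.~\eqref{first}, $X=\Omega\,\delta\sJ\,\sJ^{-1}\Omega^{-1}$. Hence $\cR_+=\delta W$, which is eq.~\eqref{resA}.

\paragraph{First order, opposite helicity.}
At fixed $\sigma$, restrict the operators of Section~\ref{sec:sd} to $\lambda=-e^{-t}$ and $\bx=(\sigma+\tau\cosh t,\xi)$, where $\bn=\bn_t$. In the coordinates $(\tau,t,\xi)$ they read $\cD_1=v_1+\Gamma_1$ and $i\cD_2=v_2+\Gamma_2$, with
\begin{equation}
\begin{aligned}
v_1&=\partial_\tau+i\sinh t\,\partial_\xi,& \Gamma_1&=\cosh t\,A_1+i\sinh t\,A_2,\\
v_2&=\partial_t+i\tau\cosh t\,\partial_\xi,& \Gamma_2&=\tau\sinh t\,A_1+i\tau\cosh t\,A_2+\tau^2\phi .
\end{aligned}
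\end{equation}
Both $v_a$ annihilate $\omega$. Therefore $\cU=\mathcal G\Omega^{-1}=\psi_\pm^L(\omega)\Psi_\pm^{-1}$ obeys $v_a\cU=\cU\,\Gamma_a$ in the background \eqref{SD}. It is continuous at $t=0$, where the circle touches the line and $\sH$ cancels between the two factorizations. Linearizing eq.~\eqref{Lax} gives
\begin{equation}
v_1\big(\cU\,\delta\Gamma_2\,\cU^{-1}\big)-v_2\big(\cU\,\delta\Gamma_1\,\cU^{-1}\big)=\tau\,\cU\,(X-\bn_t\cdot\mathbf Y)\,\cU^{-1}.
\end{equation}
Integrate this over $t$, $\xi$ and $\tau$. By eq.~\eqref{first}, the right side gives $V(\sigma)$ with $\chi=\chi_+$. On the left, the perturbation vanishes for $|\bx|>\tau+R$, so the derivatives in $t$ and $\xi$ drop out. The boundary term at $\tau=0$ vanishes because $\delta\Gamma_2=O(\tau^2)$ on a range of $t$ that grows only logarithmically. We are left with
\begin{equation}
V(\sigma)=\lim_{\tau\to\infty}\int dt\,d\xi\;\cU\,\delta\Gamma_2\,\cU^{-1}.
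\end{equation}

Put $t=t'/\sqrt\tau$ and $\xi=\xi'\sqrt\tau$. The support is then bounded in $(t',\xi')$, and $|\bx|-\tau\to\sigma'\equiv\sigma+(t'^2+\xi'^2)/2$. The functions $\psi_\pm-1$ and $\psi^L_\pm-1$ are bounded Cauchy integrals of square integrable functions. They are evaluated at a distance $\sqrt\tau\,|t'|$ from their contours, so they tend to zero and $\cU\to1$. By Appendix~\ref{app}, $\delta\Gamma_2\to u(\sigma')$, where $u$ is the limit of $\tau^2\delta\phi+i\tau\,\delta A_2$ in the direction $\hat\bk$. Thus
\[
V(\sigma)=2\pi\int_\sigma^\infty d\sigma'\,u(\sigma').
\]
Near the light front $E\simeq-\tau^{-1}\partial_\sigma(\tau^2\phi)$ and $B\simeq\partial_\sigma A_2$. So $\delta\cR_-=-2\pi\,\partial_\sigma u=\partial_\sigma^2V$, which completes eq.~\eqref{resB}.

\medskip
For the physical field $\zeta_i$, the matrix $\sH=h_+^\dagger h_+$ is positive definite. Such a matrix admits the factorization \eqref{fact} on every circle \cite{GK,Mason}. The factors in our formulas therefore exist for a dense projectile as well, whenever $h_+$ does. Piecewise constant kernels also appear in the single-minus amplitudes recently found in split signature \cite{Guevara}. In eq.~\eqref{W} they occur at real momenta, and extend to all orders the sign function of \cite{CKW,MS}.

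\subsection{Relation to the first saturation correction}

Eqs.~\eqref{resA} and \eqref{resB} determine the amplitude completely through third order in $\alpha^P$. To see this, suppose two series satisfy both equations, and consider the lowest order at which they differ. At that order $X_\pm$ may be replaced by $b_\eta\pm ib_\perp$. The difference vanishes to second order in each of these independent variables, so every one of its terms has at least four factors. The resummed formulas thus fix $\cM_{(1)}$, $\cM_{(3)}$ and $\cM_{(5)}$, together with terms of every higher order.

At second order we can compare our two methods with each other and with earlier work. Let $\bk=\bp_1+\bp_2$ and $s=\mathrm{sign}(\bp_1\times\bp_2)$. By eq.~\eqref{resA}, $M_+=\cW'[\chi_+]+\mathcal Q[X_+,X_+]$ at this order, for some bilinear form $\mathcal Q$. We fix $\mathcal Q$ by setting $X_-=0$, where $M_+=\kp^2\cW$ and
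\[
\chi_+=2i\,h_-^{-1}Bh_+=-\nabla^2Z+4\,\partial_{\bar z}Z\,\sH^{-1}\partial_zZ .
\]
Using $1-2\Theta(\bk\times\bp_1)=s$, we find
\begin{equation}
\mathcal Q[X,X]=\int_{\bp_1}\frac{s\,\bp_1\cdot\bp_2-i\,\bp_1\times\bp_2}{\bp_1^2\,\bp_2^2}\,X(\bp_1)X(\bp_2).
\end{equation}
By the reflection symmetry, $M_-=\cW'[\chi_-]-\mathcal Q[X_-,X_-]$. For data with $\partial_i\zeta_i=0$, one has $h_+-1=h_-^{-1}-1=Z/2=ib_\perp/\bp^2$ at first order. Inserting this, and $B=b_\perp+[\zeta_1,\zeta_2]$, gives the terms quadratic in the data:
\begin{equation}\label{second}
\begin{split}
M_\eta^{(2)}&=\int_{\bp_1}\frac{\bp_1\times\bp_2+is\,\bk\cdot\bp_2}{\bp_1^2\,\bp_2^2}\,[b_\perp(\bp_1),b_\eta(\bp_2)],\\
M_\perp^{(2)}&=\int_{\bp_1}\frac{is\,(\bp_1^2+\bp_2^2+\bp_1\cdot\bp_2)}{2\,\bp_1^2\,\bp_2^2}\,[b_\perp(\bp_1),b_\perp(\bp_2)]
-\int_{\bp_1}\frac{\bp_1\times\bp_2+is\,\bp_1\cdot\bp_2}{2\,\bp_1^2\,\bp_2^2}\,[b_\eta(\bp_1),b_\eta(\bp_2)].
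\end{split}
\end{equation}

In eq.~\eqref{main} the same three commutators have the coefficients
\[
\frac{2\,\bp_1\times\bp_2}{\bp_1^2}\,\Lambda_{01},\qquad
\frac{(\bp_1\times\bp_2)(\bk^2+\bp_1^2+\bp_2^2)}{2\,\bp_1^2\,\bp_2^2}\,\Lambda_{00},\qquad
\frac{\bp_1\times\bp_2}{4}\,\Lambda_{11},
\]
with $\mu_j=\bp_j^2$ and $\Lambda_{00}=i/(2|\bp_1\times\bp_2|)$. By eq.~\eqref{Lambda} these reproduce eq.~\eqref{second}. They also match the final state vertices of the order-$g^3$ amplitude in \cite{LS2,LS3}, up to complex conjugation, since those papers quote the creation operator.

\section{Conclusion}

We have derived the classical gluon production amplitude in pA collisions at every order in the proton color charge density and to all orders in that of the nucleus. Eq.~\eqref{main} includes all initial and final state interactions, and supplies the amplitudes needed for the second saturation correction and beyond. It holds configuration by configuration, so it also applies to multigluon correlations. Eqs.~\eqref{resA}--\eqref{V} resum the terms that are at most linear in one of the two chiral fields, in a form that needs no expansion in either color source.

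The terms that are at least quadratic in both chiral fields are given by eq.~\eqref{main} at each order, but we have not resummed them. They are not parametrically small for real fields, and we make no claim about convergence of the full series. Resumming these terms and carrying out the Wilson line averages are the remaining steps toward an analytic gluon spectrum for nucleus-nucleus collisions.

\appendix
\section{Fields at Late Times}\label{app}

We use the standard conformal method \cite{Penrose}. Let $r=|\bx|$ and $\sigma=r-\tau$. By causality the fields vanish for $\sigma>R$. The inversion
\begin{equation}
(\tau',\bx')=\frac{(\tau,\;\bx-\bx_0)}{|\bx-\bx_0|^2-\tau^2}
\end{equation}
is induced by a four-dimensional conformal map that commutes with boosts, so it preserves the Yang-Mills equations. Given a direction $\hat\bx$ and a bounded range of $\sigma$, choose $\bx_0$ outside the disc $r\le R$ with $\hat\bx\cdot\bx_0<\sigma$. The inverted data are again smooth and compactly supported. Their solution is smooth at finite $\tau'$ at every order.

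The denominator equals $2r(\sigma-\hat\bx\cdot\bx_0)+\bx_0^2-\sigma^2$. Hence $(\tau',\bx')$ is a smooth function of $(1/r,\sigma,\hat\bx)$ up to and including $1/r=0$. Pulling the solution back gives a smooth connection and a smooth scalar $A_\eta$ in these coordinates, both vanishing for $\sigma>R$. The Fock-Schwinger condition is $A_\sigma=0$. It is restored by a smooth gauge transformation, obtained by integrating from $\sigma=R$.

It follows that $\tau^2\phi$, $\tau A_{\rm tangential}$ and $\tau^2A_{\rm radial}$ have limits as $\tau\to\infty$ at fixed $\sigma$ and $\hat\bx$, together with their derivatives in $\sigma$ and $\hat\bx$. Taking $|\bx_0|\propto|\sigma|$, and using the polynomial growth in time of each order, shows that these bounds grow at most as a power of $|\sigma|$.

After smearing over $\bk$, the Hankel mode in eq.~\eqref{LSZ} falls faster than any power of $|\sigma|$. Only this asymptotic region therefore contributes, and there $B=\epsilon_{ij}\partial_iA_j+O(\tau^{-2})$. For a field $f\simeq\cR(\sigma,\hat\bx)/(2\pi\tau)$, stationary phase in the angle of $\bx$ gives the outgoing part
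\begin{equation}
f(\tau,\bk)\simeq\frac{e^{-i(\kp\tau-\pi/4)}}{\sqrt{2\pi\kp\tau}}\int d\sigma\,e^{-i\kp\sigma}\,\cR(\sigma,\hat\bk).
\end{equation}
The prefactor is the outgoing part of $J_0(\kp\tau)$, so $\mathcal A_0[f]$ equals the integral. The same comparison with $j_1$ gives $\mathcal A_1[2\phi]=\mathcal A_0[E]$. This establishes eq.~\eqref{rad}.

Finally, the initial time Coulomb subgauge of \cite{LS1} is reached from eq.~\eqref{data} by a static transformation of the form $1+O(1/r)$, with gradient $O(1/r^2)$. It changes the fields near the light front only by $O(\tau^{-2})$. Our amplitudes are therefore the same as those defined in \cite{LS2,Li}.

\end{document}
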